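\documentclass[11pt]{article}
\usepackage[colorlinks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,vmargin={3.5cm,3.5cm},hmargin={2.5cm,2.5cm}]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{On the Hausdorff measure of increasing subsets of the Brownian separable permuton, and the law of its longest increasing subsequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

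\begin{document}
\maketitle

\begin{abstract}
The Brownian separable permuton is a random measure on the unit square which is the limit of many families of pattern-avoiding permutations. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues proved that the longest increasing subsequence of $n$ points sampled from it is asymptotic to $Xn^{\alpha}$, with $\alpha$ explicit and $X$ random. They conjectured that $\alpha$ is the largest Hausdorff dimension of an increasing subset of the support, and that $X$ is related to a Hausdorff measure of such subsets. We prove both statements: for the gauge $r^{\alpha}(\log\log(1/r))^{1-\alpha}$, the supremum of the Hausdorff measures of all increasing subsets is almost surely a deterministic positive multiple of $X$.

The proof adapts the Malthusian analysis of multi-type fragmentations to a tagged fragment which records both a mass and a longest increasing subsequence. The same process identifies the law of $X$ up to a scale factor, through an explicit recursion for its negative moments. We also show that $X$ has a density and find the order of both of its tails.
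\end{abstract}

\section*{Introduction}

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. Drawing $n$ independent points from it and comparing their coordinates produces a permutation $\sigma_n$. The increasing subsequences of $\sigma_n$ are the increasing subsets of the sample, where $A\subset\R^2$ is called \emph{increasing} if
\[(x'-x)(y'-y)\geq0\qquad\text{for all }(x,y),(x',y')\in A.\]
One therefore expects the length $\mathrm{LIS}(\sigma_n)$ of a longest increasing subsequence to reflect the size of the increasing subsets of the support. Finding conditions under which its growth exponent is a ratio of Hausdorff dimensions is one of the problems listed in the survey \cite{BFW}.

We study this question for the \emph{Brownian separable permuton} $\mu_p$, where $p\in(0,1)$. It was introduced as the limit of uniform separable permutations in \cite{BBFGP}, shown to be a universal limit in \cite{BBFGMP}, and built from a Brownian excursion by Maazoun \cite{Maa}. For samples of $\mu_p$, it was shown in \cite{BBD} that $\mathrm{LIS}(\sigma_n)=o(n)$, and Borga, Da Silva and Gwynne \cite{BDG} obtained polynomial bounds using a fragmentation process embedded in the excursion. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} then proved that, almost surely,
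\[n^{-\alpha}\,\mathrm{LIS}(\sigma_n)\longrightarrow X.\]
Here $\alpha=\alpha(p)\in(1/2,1)$ is explicit, with $\alpha(1/2)\approx0.815$, and $X$ is a positive, non-deterministic function of $\mu_p$.

\medskip

The limit $X$ is constructed in \cite{ABBDS} through sampling, and Section 1.3 of that paper raises two groups of questions about it. The first is geometric. The authors conjecture that the supremum of the Hausdorff dimensions of the increasing subsets of $\mathrm{supp}\,\mu_p$ is $\alpha$, and expect $X$ to be connected to their maximal Hausdorff measure, possibly after correcting the gauge. Our main result, Theorem \ref{main}, settles this: there is a constant $c_p\in(0,\infty)$ such that, almost surely,
\[\sup\big\{\Ha^{\varphi}(A):A\subset\mathrm{supp}\,\mu_p\text{ increasing}\big\}=c_pX,\qquad\text{where }\varphi(r)=r^{\alpha}\Big(\log\log\frac1r\Big)^{1-\alpha}.\]
The dimension conjecture follows, and we see that a correction of the gauge is needed.

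The second group concerns the law of $X$: what it is, whether it has a density, what its tails are, and whether it determines $p$. Theorem \ref{law} identifies this law up to a scale factor and answers the other three questions, the tails being obtained up to constants in the exponent. We do not compute the scale factor or $c_p$, and we do not decide whether the supremum of the measures above is attained.

\medskip

Our approach comes from Stephenson's work \cite{Ste} on multi-type self-similar fragmentations, which extends that of Haas and Miermont \cite{HM}. There, the tagged fragment is a time-changed Markov additive process, and a Malthusian exponent is the value at which its leading eigenvalue vanishes. The associated martingale controls the coverings of the fragmentation tree along stopping lines, and so gives its Hausdorff dimension. Here the fragments are sub-excursions, and the role of the type of a fragment $F$ is played by the real number $X(F)/|F|^{\alpha}$. The equation of \cite{ABBDS} for $\alpha$ turns out to be a Malthusian condition for this tagged fragment. Our moment recursion is in the spirit of those for exponential functionals in \cite{CPY,Ste}.

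Gauges with an iterated logarithm are classical for a single random self-similar set, see Taylor and Wendel \cite{TW} and Graf, Mauldin and Williams \cite{GMW}, and we use their strategy of looking for exceptional scales. The new difficulty is that we must control uncountably many sets at once, and these can be chosen after seeing the permuton, so as to avoid exceptional fragments. We deal with this by giving each fragment a weight which accounts for all the suboptimal choices made above it. A single exceptional set then works for every increasing set, and a perturbation of the Malthusian martingale shows that it is negligible.

\medskip

Section 1 presents the permuton and its fragments, and Section 2 contains tail estimates. Section 3 studies the tagged fragment and the law of $X$. Theorem \ref{main} is stated and proved in Section 4.

\medskip

\textit{On the use of earlier work:} the only result on increasing subsequences which we assume is the convergence theorem of \cite{ABBDS}, recalled as Theorem \ref{abbds}. That paper also describes the shape of an optimal subtree in a discrete version of the model, and the optimal fragments of Section \ref{sec:weights} are a continuous counterpart of this subtree. For the standard facts on stable subordinators which we use, see \cite{Ber}.

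\medskip

\textit{Notation:} $p\in(0,1)$ is fixed, and $c$, $C$ denote positive constants which depend only on $p$ and may change from line to line. The length of an interval $I$ is $|I|$. Given a sign, $x\circ y$ stands for $x+y$ if the sign is $\oplus$ and for $\max(x,y)$ if it is $\ominus$.

\section{The permuton and its fragments}

\subsection{Signed paths and increasing subsequences}

All our paths are Brownian motions, bridges or excursions, so their local minima are countable, strict, and at distinct heights. They are also \emph{signed}: given the path, the local minima carry independent signs, equal to $\oplus$ with probability $p$ and to $\ominus$ otherwise (see \cite{Maa} for the measurability details). Two times $s<t$ are \emph{in position} $\oplus$, respectively $\ominus$, if the minimum of the path over $[s,t]$ is attained at a local minimum of $(s,t)$ with that sign. A set of times is \emph{positive} if any two of its elements are in position $\oplus$.

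For a signed excursion $e$ with duration $\zeta$, let
\[\psi(t)=\mathrm{Leb}\{s<t:\ s,t\text{ in position }\oplus\}+\mathrm{Leb}\{s>t:\ t,s\text{ in position }\ominus\}.\]
Let $\mu(e)$ be the image of Lebesgue measure on $(0,\zeta)$ under $t\mapsto(t,\psi(t))$, and let $S=S(e)$ be its support. When $e$ is a normalised Brownian excursion, $\mu(e)$ is the Brownian separable permuton $\mu_p$.

Take an independent Poisson process on $\R\times(0,\infty)$ with Lebesgue intensity. For $n>0$, let $\Pi_n$ be the set of first coordinates of the atoms whose second coordinate is at most $n$. For an interval $I$, we let $L_n(I)$ be the largest size of a positive subset of $\Pi_n\cap I$. This quantity is nondecreasing and subadditive in $I$. Moreover $L_n((0,\zeta))$ is the largest size of an increasing subset of $\{(t,\psi(t)):t\in\Pi_n\cap(0,\zeta)\}$. The following is \cite[Theorem 1.1]{ABBDS}, with a Poisson number of points, and with the equation rewritten using the duplication formula.

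\begin{thm}[\cite{ABBDS}]\label{abbds}
Let $\gamma$ be the unique solution in $(1/2,1)$ of
\begin{equation}\label{gamma}
p\,\frac{\Gamma(1-\gamma)^2}{\Gamma(1-2\gamma)}+1-p=0,
\end{equation}
and let $\alpha=1/(2\gamma)$. For the normalised signed excursion $e$, the variable $n^{-\alpha}L_n((0,1))$ converges a.s.\ as $n\to\infty$. Its limit $X=X(e)$ is a measurable function of $\mu(e)$, and $0<X<\infty$ a.s.
\end{thm}

For an excursion with duration $\zeta$, the limit $X(e)$ is $\zeta^{\alpha}$ times the value for the normalised version of $e$.

\subsection{Fragments and their squares}

Let $v$ be a local minimum of $e$, and let $P_v=(g,d)$ be the largest open interval around $v$ on which $e\geq e(v)$. We call $(g,v)$ and $(v,d)$ the \emph{children} of $v$, and $P_v$ their \emph{parent}.

\begin{defn}
The \emph{fragments} of $e$ are the interval $F_0=(0,\zeta)$, and the children and parents of all its local minima.
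\end{defn}

There are countably many fragments, and any two are nested or disjoint. Two disjoint fragments lie in the two children of some local minimum, and we say that they are in the position given by its sign. We write $e_F$ for the signed path of $e$ on a fragment $F$, translated so as to start from the origin.

The position of a time outside $F$ relative to $t\in F$ does not depend on $t$. Hence the restriction of $\mu(e)$ to $F\times\R$ is a translate of $\mu(e_F)$, and is carried by a closed square $Q(F)$ of side $|F|$. Nested fragments have nested squares. The squares of the children of $v$ lie in opposite corners of $Q(P_v)$, along the diagonal if $v$ has sign $\oplus$ and along the antidiagonal otherwise. In particular, the squares of two disjoint fragments have projections with disjoint interiors on both axes, and
\begin{equation}\label{position}
\text{if their interiors both meet an increasing set, the fragments are in position }\oplus.
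\end{equation}

\subsection{Marking a time or a local minimum}

Let $\NN$ be the It\^o measure of signed excursions, normalised by $\NN(\zeta\in\dd m)=(2\pi)^{-1/2}m^{-3/2}\dd m$. We keep $\pr$ and $\E$ for probability measures, and under $\pr$ the excursion $e$ is normalised.

The \emph{side fragments} of a time $t$ are the children of those local minima $v'$ whose other child contains $t$. We record such a fragment $F$ as the triple formed by $u=2(e(t)-e(v'))$, the path $e_F$ and the sign of $v'$. The side fragments of a parent $P_v$ are defined in the same way, with $u=2(e(v)-e(v'))$. Let
\[\Xi=\big((u_i,e_i,\sg_i)\big)_i\quad\text{be a Poisson process with intensity }\dd u\otimes\NN\otimes\big(p\delta_{\oplus}+(1-p)\delta_{\ominus}\big).\]
Finally, let $\NN^{\bullet}$ be the measure obtained from $\NN$ by marking a local minimum $v$ and one of its children according to the counting measure. We write $e'$ for the path of the marked child and $e''$ for that of the other, and $\zeta',\zeta''$ for their durations.

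\begin{prop}\label{bismut}\quad
\begin{itemize}
\item[$(i)$] Under $\NN(\dd e)\one_{\{0<t<\zeta\}}\dd t$, the variable $h=2e(t)$ is distributed according to Lebesgue measure. Given $h$, the side fragments of $t$ are distributed as the atoms of $\Xi$ with $u_i\leq h$, each lying to the left or right of $t$ according to a fair coin.
\item[$(ii)$] Under $\NN^{\bullet}$, the joint distribution of $e'$, $e''$, the sign of $v$ and $h=2e(v)$ is the product $\NN\otimes\NN\otimes(p\delta_{\oplus}+(1-p)\delta_{\ominus})\otimes\dd h$. Given these, the side fragments of $P_v$ are distributed as the atoms of $\Xi$ with $u_i\leq h$.
\end{itemize}
\end{prop}

\begin{proof}
Point $(i)$ is Bismut's decomposition \cite[Chapter XII]{RY}, combined with It\^o's decomposition of the two Brownian paths on either side of $t$. For $(ii)$, write $1=|F|^{-1}\int_F\dd t$ for the marked child $F$, apply $(i)$, and use the Mecke formula for the atom corresponding to $v$, at position $u$ say. The atoms before $u$, integrated against $\dd u/|F|$, reconstruct an excursion with distribution $\NN$, by $(i)$ again. The atoms after $u$ form an independent copy of $\Xi$.
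\end{proof}

By $(ii)$, a property which holds $\NN$-a.e.\ also holds for all children simultaneously. Thus $X(F)=\lim n^{-\alpha}L_n(F)$ exists and is positive for all fragments. It is nondecreasing in $F$, and $X(P_v)=X(F)\circ X(F')$ if $F$ and $F'$ are the children of $v$.

For $r<\zeta$, let $\mathcal P_r$ be the stopping line formed by the children of length at most $r$ whose parent has length greater than $r$. Its members are disjoint. Let $S^{\circ}$ be the set of points of $S$ which, for every integer $k$ with $e^{-k}<\zeta$, lie in the interior of $Q(F)$ for some $F\in\mathcal P_{e^{-k}}$. The \emph{fragments of} $z\in S^{\circ}$ are those containing its first coordinate; $z$ is interior to all their squares.

\begin{lem}\label{regular}
For $\NN$-a.e.\ $e$, the set $S\setminus S^{\circ}$ has Hausdorff dimension at most $1/2$.
\end{lem}

\begin{proof}
By Proposition \ref{bismut}$(i)$, for almost every $t$ the lengths of the fragments containing $t$ are values of a stable subordinator of index $1/2$. Its closed range has dimension $1/2$, and it passes a given level $r$ by a jump. So $\mu(e)$ is carried by the squares of $\mathcal P_r$. A point of $S$ which lies in none of these is a limit of such squares with vanishing sides, and hence a limit of corners of the squares of their parents.

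Each of these parents contains one of finitely many times $t_1,\ldots,t_m$, which we can choose to be typical in the above sense. Among the fragments containing $t_j$, each of the four corners of $Q(F)$ is a Lipschitz function of $|F|$, because the squares are nested. The closure of the set of these corners therefore has dimension at most $1/2$.

It remains to consider the points which lie in a closed square of $\mathcal P_{e^{-k}}$ for all $k$. A horizontal or vertical line contains at most two of them. Indeed, three such points would lie in three distinct squares for large $k$, and three intervals with disjoint interiors have no common point. So only countably many of these points lie on the boundary of the square of some fragment.
\end{proof}

\section{Tail estimates}

\begin{prop}\label{tails} Let $e$ be the normalised signed excursion.
\begin{itemize}
\item[$(i)$] For all $n>0$, we have $\E[L_n((0,1))]\leq Cn^{\alpha}$.
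\item[$(ii)$] For all large $x$,
\[e^{-Cx^{1/(1-\alpha)}}\leq\pr[X>x]\leq e^{-cx^{1/(1-\alpha)}}\qquad\text{and}\qquad\pr[X<1/x]\leq e^{-cx^{1/\alpha}}.\]
\item[$(iii)$] There is a constant $c_0>0$ such that, a.s., all sufficiently short fragments satisfy
\begin{equation}\label{modulus}
X(F)\geq c_0\Big(\frac{|F|}{\log(1/|F|)}\Big)^{\alpha}.
\end{equation}
Moreover $\sup_{|F|\leq r}X(F)\to0$ a.s.\ as $r\to0$.
\end{itemize}
\end{prop}

We first prove estimates for a signed Brownian motion $B$, for which disjoint intervals are independent.

\subsection{Comparison with Brownian motion}\label{sec:bridge}

By Vervaat's theorem \cite{Ver}, we can build $e$ from a signed Brownian bridge, seen as a function on $\R/\Z$, by cutting the circle at the time of the minimum. The Poisson points are carried along. For an arc $I$ of length at most $1/2$, let $L_n^{\mathrm{br}}(I)$ be computed from the bridge. An arc which does not contain the cut is an interval of $e$, and any arc is the union of at most two such intervals. Hence
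\begin{equation}\label{cut}
L_n^{\mathrm{br}}(I)\leq2L_n((0,1)),\quad\text{and a positive subset of $\Pi_n$ for $e$ has at most }2L^{\mathrm{br}}_n(I)\text{ points in }I.
\end{equation}
The increments of the bridge along an arc of length $1/2$ have density $\sqrt2\exp(-B_{1/2}^2)$ with respect to those of $B$. So, for an event $A$ concerning the signed increments and the Poisson points on such an arc,
\begin{equation}\label{density}
\tfrac18\,\pr^{\mathrm{BM}}[A]^2\leq\pr^{\mathrm{br}}[A]\leq\sqrt2\,\pr^{\mathrm{BM}}[A].
\end{equation}
For the lower bound, use $\pr[|B_{1/2}|>y]\leq2e^{-y^2}$ with $e^{-y^2}=\pr^{\mathrm{BM}}[A]/4$.

\begin{lem}\label{bm}
There are constants $c_1\geq6$ and $c_2>0$ such that, for the signed Brownian motion, any interval $I$ and any integer $j\geq1$:
\begin{itemize}
\item[$(i)$] $\pr\big[L_n(I)\geq c_1(n|I|)^{\alpha}y^{1-\alpha}\big]\leq e^{-y}$ whenever $1\leq y\leq n|I|$;
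\item[$(ii)$] $\pr\big[\limsup_n n^{-\alpha}L_n(I)\leq c_2(|I|/j)^{\alpha}\big]\leq e^{-j}$;
\item[$(iii)$] $\pr\big[\liminf_n n^{-\alpha}L_n(I)\geq c_2|I|^{\alpha}j^{1-\alpha}\big]\geq(p/2)^{j}$.
\end{itemize}
\end{lem}

\begin{proof}
By scaling, $L_n(I)$ has the law of $\Lambda(n|I|)$, where $\Lambda(t)=L_1([0,t])$. Theorem \ref{abbds}, together with (\ref{cut}) and (\ref{density}), shows that $\sup_{n\geq1}n^{-\alpha}L_n([0,1/2])$ is a.s.\ finite. So there is $b\geq1$ such that $\pr[\Lambda(t)\geq bt^{\alpha}]\leq1/16$ for all $t\geq1$.

Let $T=n|I|$, $t=T/y$, $d=\lceil bt^{\alpha}\rceil$ and $l=\lceil2y\rceil$. Set $\tau_0=0$, and let $\tau_{i+1}$ be the first time $s$ such that $L_1((\tau_i,s])=d$. The increments of $(\tau_i)$ are i.i.d., and each is at most $t$ with probability at most $1/16$. By subadditivity, $\Lambda(T)\geq ld$ implies $\tau_l\leq T$, which forces at least half of the first $l$ increments to be at most $t$. This has probability at most $2^l16^{-l/2}\leq e^{-y}$. Since $ld\leq6bT^{\alpha}y^{1-\alpha}$, we obtain $(i)$.

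Now split $I$ into $j$ equal parts. In the $i$-th part, let $F_i$ be the longest completed excursion interval of $B$ above its running minimum, this minimum being taken from the start of the part. Given their lengths, these are independent signed Brownian excursions. So the variables $X(F_i)(j/|I|)^{\alpha}$ are i.i.d.\ and positive, with a law which does not depend on $j$ or $I$. Choose $c_2$ so that each exceeds $c_2$ with probability at least $1-1/e$. Point $(ii)$ follows at once. For $(iii)$, require that all of them exceed $c_2$, and that the $j-1$ minima between consecutive $F_i$ have sign $\oplus$. These signs are independent of the $X(F_i)$, and on this event $L_n(I)\geq\sum_iL_n(F_i)$.
\end{proof}

\subsection{Back to the excursion}

\noindent\textit{Proof of Proposition \ref{tails}.}
Lemma \ref{bm}$(i)$ controls $L_n(I)$ up to the value $c_1n|I|$, and beyond this we can bound it by the Poisson variable $\#(\Pi_n\cap I)$. This gives $\E[L_n(I)]\leq C(n|I|)^{\alpha}$ for Brownian motion, the case $n|I|\leq1$ being trivial. Applying (\ref{cut}) and (\ref{density}) to the two halves of the circle proves $(i)$. In the same way, Lemma \ref{bm}$(i)$ and Fatou's lemma give the upper bound on $\pr[X>x]$, and Lemma \ref{bm}$(iii)$ gives the lower bound. One of the two halves is an interval of $e$, so Lemma \ref{bm}$(ii)$ yields $\pr[X\leq c_2(2j)^{-\alpha}]\leq2\sqrt2e^{-j}$. This proves $(ii)$.

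For $(iii)$, we use Lemma \ref{bm} with $j=y=k$, the bound (\ref{density}), and the Borel--Cantelli lemma. Almost surely, for all large $k$, every dyadic arc $I$ of length $2^{-k}$ satisfies
\[\limsup_n n^{-\alpha}L^{\mathrm{br}}_n(I)>c_2(2^{-k}/k)^{\alpha},\]
and every union $I'$ of two consecutive such arcs satisfies $\liminf_nn^{-\alpha}L_n^{\mathrm{br}}(I')\leq C2^{-k\alpha}k^{1-\alpha}$. A short fragment $F$ contains an arc of the first kind with length at least $|F|/4$, and is contained in one of the second kind with length at most $4|F|$.
\qed

\medskip

In particular $X$ has finite moments of all positive and negative orders. Integrating over the duration, we find
\begin{equation}\label{levy}
\NN(X>y)=ay^{-\gamma},\qquad\text{where }a=\sqrt{2/\pi}\;\E[X^{\gamma}].
\end{equation}

\section{The tagged fragment and the law of $X$}

\subsection{The tagged fragment process}

We follow the fragments containing a marked time, in increasing order. Write $\zeta_i$ and $X_i$ for the duration and the value of the atom $e_i$ of $\Xi$. Let $U(u,u')$ be the sum of the $X_i$ over the $\oplus$ atoms with $u<u_i\leq u'$, which is finite since $\gamma<1$. For a starting point $(m,z)$, set
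\begin{equation}\label{MZ}
M_u=m+\sum_{u_i\leq u}\zeta_i,\qquad Z_u=\max\Big(z+U(0,u),\ \sup_{u_i\leq u,\ \sg_i=\ominus}\big(X_i+U(u_i,u)\big)\Big).
\end{equation}
The process $(M,Z)$ is Markovian, self-similar and nondecreasing, and $Z_{u_i}=Z_{u_i-}\circ X_i$. We call a $\ominus$ atom a \emph{record} if $X_i>Z_{u_i-}$. Since $Z_u>0$ for $u>0$, records can only accumulate at time $0$. Between records, $Z$ moves as a stable subordinator of index $\gamma$. It is therefore a pure jump process, and it a.s.\ passes any given level above its starting point by a jump.

\begin{prop}\label{tagged}
In Proposition \ref{bismut}$(i)$, the pairs $(|F|,X(F))$ for the fragments $F$ containing $t$ are the values of $(M,Z)$, started from $(0,0)$, at the times $u_i-$ and $u_i$ for $u_i\leq h$, and at time $h$. Under $\NN^{\bullet}$, the same holds for the fragments strictly containing $P_v$, with $(M,Z)$ started from $(|P_v|,X(P_v))$.
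\end{prop}

\begin{proof}
Let $F_i$ be the side fragments of $t$. Almost surely they contain all the points of $\Pi_n\cap F_0$. If $u_i<u_j$, then $F_i$ and $F_j$ are in position $\sg_j$. So, for each fragment $F$ containing $t$, the quantity $L_n(F)$ is given by the formula (\ref{MZ}) for $Z$, with $L_n(F_i)$ in place of $X_i$. This formula is $1$-Lipschitz for the $\ell^1$ norm.

Given the durations, we have $\E[n^{-\alpha}L_n(F_i)]\leq C\zeta_i^{\alpha}$ by Proposition \ref{tails}$(i)$, and $\sum_{u_i\leq h}\zeta_i^{\alpha}$ is finite because $\alpha>1/2$. It follows that $\sum_i|n^{-\alpha}L_n(F_i)-X_i|$ tends to $0$ in probability, which proves the first claim. The second follows by taking $t$ in the marked child.
\end{proof}

\subsection{The Malthusian exponent}

When $z>0$, let $R_u$ be the product of the ratios $Z_{u_i-}/Z_{u_i}$ over the records with $u_i\leq u$. For $\theta\in(0,\gamma)$, define
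\[\lambda(\theta)=p\,\theta\,\frac{\Gamma(1-\gamma)\Gamma(\gamma-\theta)}{\Gamma(1-\theta)}-(1-p),\qquad\text{and let}\qquad\beta=2\gamma-1=\frac{1-\alpha}{\alpha}\in(0,\gamma).\]

\begin{lem}\label{malthus}
We have $\lambda(\beta)=0$. For $\theta\in(0,\gamma)$ and $q>0$, the compensator of the jumps of $Z_u^{\theta}R_u^q$ has density
\[aZ_u^{\theta-\gamma}R_u^q\Big(\lambda(\theta)+\frac{(1-p)\gamma}{q+\gamma-\theta}\Big).\]
\end{lem}

\begin{proof}
The first claim is (\ref{gamma}), since $\Gamma(1-\beta)=-\beta\,\Gamma(1-2\gamma)$. By (\ref{levy}) and scaling, the density is $aZ_u^{\theta-\gamma}R_u^q$ times
\[p\int_0^{\infty}\big((1+y)^{\theta}-1\big)\gamma y^{-1-\gamma}\dd y+(1-p)\int_1^{\infty}\big(y^{\theta-q}-1\big)\gamma y^{-1-\gamma}\dd y.\]
An integration by parts turns the first integral into $\theta\int_0^{\infty}(1+y)^{\theta-1}y^{-\gamma}\dd y$, which is a beta integral.
\end{proof}

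Thus $\beta$ is a Malthusian exponent: the process $Z^{\beta}$, killed at the first record, is a local martingale. Killing corresponds to $q=\infty$, and taking $q$ large but finite will let us treat fragments which are only nearly optimal.

\subsection{Weights and optimal fragments}\label{sec:weights}

For fragments $F\subset F'$, let
\[\rho(F,F')=\prod_v\frac{X(\text{the child of $v$ containing }F)}{X(P_v)}\leq1.\]
The product is over the $\ominus$ local minima $v$ such that $P_v\subset F'$ and a child of $v$ contains $F$. We have $\rho(F,F'')=\rho(F,F')\rho(F',F'')$ for $F\subset F'\subset F''$, and under $\NN^{\bullet}$ we have $\rho(P_v,F_0)=R_h$.

\begin{defn}
The \emph{weight} of a fragment is $w(F)=X(F)/\rho(F,F_0)$. We say that $F$ is \emph{optimal} if $\rho(F,F_0)=1$.
\end{defn}

\begin{lem}\label{flow}
If $F_1,\ldots,F_j$ are disjoint fragments, pairwise in position $\oplus$, then $\sum_iw(F_i)\leq X(e)$.
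\end{lem}

\begin{proof}
We show by induction on $j$ that $\sum_iX(F_i)/\rho(F_i,F')\leq X(F')$ for every fragment $F'$ containing the $F_i$. For $j=1$, this holds for any finite part of the product defining $\rho$, by telescoping and the monotonicity of $X$. For $j\geq2$, the smallest fragment containing all the $F_i$ is the parent $P_v$ of a $\oplus$ local minimum. Applying the induction hypothesis in its two children gives $\sum_iX(F_i)/\rho(F_i,P_v)\leq X(P_v)$. We conclude with the case $j=1$, applied to $P_v$.
\end{proof}

By Proposition \ref{bismut}$(ii)$ and (\ref{levy}), the two children of a local minimum never have the same value. Hence disjoint optimal fragments are always in position $\oplus$. Let $\mathcal O$ be the set of optimal children $F$ such that $X(F)\leq1$ and the parent of $F$ has value greater than $1$. Its members are disjoint. The next lemma says that no value is lost on this stopping line.

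\begin{lem}\label{conservation}
For $\NN$-a.e.\ $e$ with $X(e)>1$, we have $\sum_{F\in\mathcal O}X(F)=X(e)$.
\end{lem}

\begin{proof}
The sum is at most $X(e)$ by Lemma \ref{flow}. For the converse, note that the optimal side fragments of a typical time $t$ are the last record before $h$ and the $\oplus$ atoms which follow it, or all the $\oplus$ atoms if there is no record. By Proposition \ref{tagged}, their values add up to $X(e)$.

Take independent uniform times $t_1,t_2,\ldots$ and start from the family $\{F_0\}$. At step $j$, if a member $F$ contains $t_j$, replace it by the optimal side fragments of $t_j$ in $e_F$. We obtain families of disjoint optimal fragments with total value $X(e)$, and those of step $j$ avoid $t_1,\ldots,t_j$. By Proposition \ref{tails}$(iii)$, for $j$ large they all have value less than $1$. Since $Z$ passes level $1$ by a jump, each of them is then contained in a member of $\mathcal O$. Those contained in a given $F\in\mathcal O$ have total value at most $X(F)$, which ends the proof.
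\end{proof}

\subsection{Negative moments, density and tails}

For integers $i,j\geq0$, let $\theta_j=(2j-1)\gamma$ and
\[K_{i,j}=p\,\frac{\Gamma(1+\theta_i)\Gamma(1+\theta_j)}{\Gamma(1+\theta_i+\theta_j)}+1-p.\]
Note that (\ref{gamma}) reads $K_{0,0}=0$. Define a sequence $(b_k)_{k\geq1}$ by
\begin{equation}\label{recursion}
b_1=\frac{\pi}{2K_{0,1}},\qquad b_k=\frac1{2K_{0,k}}\sum_{j=1}^{k-1}K_{j,k-j}\,b_jb_{k-j}\quad\text{for }k\geq2.
\end{equation}

\begin{thm}\label{law} Let $Y=X/\E[X^{\gamma}]^{1/\gamma}$.
\begin{itemize}
\item[$(i)$] For all $k\geq1$, we have $\E\big[Y^{-(2k-1)\gamma}\big]=(2k-1)\,k!\,b_k$. These moments characterise the law of $Y$.
\item[$(ii)$] The law of $X$ is absolutely continuous.
\item[$(iii)$] As $x\to\infty$, $-\log\pr[X>x]$ lies between two positive multiples of $x^{1/(1-\alpha)}$, and $-\log\pr[X<1/x]$ lies between two positive multiples of $x^{1/\alpha}$. In particular, distinct values of $p$ give distinct laws, even up to a scale factor.
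\end{itemize}
\end{thm}

\begin{proof}
For $j\geq1$, integrating over the duration gives
\[\NN[\zeta^j,X\leq x]=a_jx^{\theta_j},\qquad\text{where }a_j=\sqrt{2/\pi}\;\frac{\E[X^{-\theta_j}]}{2j-1}.\]
Start $(M,Z)$ from $(0,0)$, and consider the process $M_u^{k-1}\one_{\{Z_u\leq1\}}$. It starts from $\one_{\{k=1\}}$, vanishes eventually, and moves only by jumps. We compute the expected sums of its positive and negative jumps with the compensation formula, using that $\int_0^{\infty}\E[f(M_u,Z_u)]\dd u=\NN[\zeta f(\zeta,X)]$ by Propositions \ref{bismut} and \ref{tagged}. Let $\NN_2$ be the product measure of two excursions $e',e''$ and a sign, and write $X'=X(e')$, $X''=X(e'')$. We obtain
\[\NN_2\big[(\zeta')^k,\ X'\leq1<X'\circ X''\big]=\one_{\{k=1\}}+\sum_{j=1}^{k-1}\binom{k-1}{j-1}\NN_2\big[(\zeta')^j(\zeta'')^{k-j},\ X'\circ X''\leq1\big].\]
By (\ref{levy}), the left-hand side equals
\[a\,a_k\int_0^1\big(p(1-x)^{-\gamma}+1-p\big)\theta_kx^{\theta_k-1}\dd x=a\,a_kK_{0,k}.\]
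Another beta integral shows that the $j$-th integral on the right equals $a_ja_{k-j}K_{j,k-j}$. Symmetrising in $j$ and $k-j$, we get
\[a\,a_kK_{0,k}=\one_{\{k=1\}}+\frac12\sum_{j=1}^{k-1}\binom kjK_{j,k-j}\,a_ja_{k-j}.\]
This is (\ref{recursion}) for the numbers $(\pi/2)^ka^{2k-1}a_k/k!$, which are equal to $\E[Y^{-\theta_k}]/((2k-1)k!)$. The $\E[Y^{-\theta_k}]$ are the integer moments of $Y^{-1/\alpha}$ under the finite measure $Y^{-\gamma}\pr$. By Proposition \ref{tails}$(ii)$ this variable has an exponential moment, so its moment problem is determinate. This proves $(i)$.

For $(ii)$, let $D$ be a Lebesgue-null set. Since $e$ has $\oplus$ local minima, it is enough to show that $X(e)/\zeta^{\alpha}\notin D$ almost everywhere under $\NN^{\bullet}$, on the event that $v$ has sign $\oplus$. Fix everything except the duration $m$ of $e'$, and let $y>0$ be the value of the normalised version of $e'$. By (\ref{MZ}),
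\[\frac{X(e)}{\zeta^{\alpha}}=\frac{\max(ym^{\alpha}+A_1,A_2)}{(m+A_3)^{\alpha}},\]
where $A_1,A_2\geq0$ and $A_3>0$ do not depend on $m$. Outside a set of at most two values of $m$, this function is smooth with nonzero derivative. The preimage of $D$ is therefore null, and $m$ has a density.

For $(iii)$, Proposition \ref{tails} leaves only the lower bound on $\pr[X<1/x]$ to prove. We have $K_{j,k-j}\geq1-p$ and $K_{0,k}\leq Ck$, so $b_k\geq(c/k)\sum_jb_jb_{k-j}$. By induction $b_k\geq b_1(cb_1/2)^{k-1}$, and hence $\E[Y^{-\theta_k}]\geq(ck)^k$. On the other hand, $\E[Y^{-2\theta_k}]\leq(Ck)^{2k}$ by Proposition \ref{tails}$(ii)$. The Paley--Zygmund inequality now gives $\pr[Y\leq Ck^{-\alpha}]\geq e^{-Ck}$, as required. Finally, $\alpha$ determines $p$ through (\ref{gamma}).
\end{proof}

\begin{rem}
The case $k=1$ of $(i)$ reads
\[\E[X^{\gamma}]\,\E[X^{-\gamma}]=\frac{\pi}{2}\Big(\frac{p\pi\gamma}{\sin\pi\gamma}+1-p\Big)^{-1},\]
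which is about $1.028$ for $p=1/2$.
\end{rem}

\section{Hausdorff measure of the increasing subsets}

Let $\delta=\exp(-\exp(1))$. The function $\varphi(r)=r^{\alpha}(\log\log(1/r))^{1-\alpha}$ is increasing on $(0,\delta]$. For $A\subset\R^2$, let
\[\Ha^{\varphi}(A)=\lim_{\veps\to0}\ \inf\sum_i\varphi(\mathrm{diam}\,E_i),\]
where the infimum is over the countable coverings of $A$ by sets of Euclidean diameter at most $\veps$; see \cite{Fal} for background. We set
\[H(e)=\sup\big\{\Ha^{\varphi}(A):A\subset S(e)\text{ increasing}\big\}.\]
The closure of an increasing set is increasing, so we may restrict to compact $A$. On compact sets, $\Ha^{\varphi}$ is an increasing limit of upper semicontinuous functions. Hence the sets $\{H>x\}$ are analytic, and $H$ is universally measurable.

\begin{thm}\label{main}
There is a constant $c_p\in(0,\infty)$ such that, almost surely,
\[\sup\big\{\Ha^{\varphi}(A):A\subset\mathrm{supp}\,\mu_p\text{ increasing}\big\}=c_pX.\]
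Consequently, a.s., the largest Hausdorff dimension of an increasing subset of $\mathrm{supp}\,\mu_p$ is $\alpha$, and is attained. Moreover, all such subsets have zero $\alpha$-dimensional Hausdorff measure.
\end{thm}

The consequences hold because $\varphi(r)/r^{\alpha}\to\infty$ and $\varphi(r)/r^{\alpha-\veps}\to0$ as $r\to0$, for every $\veps>0$. The proof has three parts. We show that $H\leq CX$, then that $H\geq cX$, and finally that the ratio $H/X$ is deterministic.

\subsection{Upper bound}

\begin{prop}\label{upper}
Almost surely, $H(e)\leq CX(e)$.
\end{prop}

By Lemma \ref{flow}, it is cheap to cover an increasing set with fragments whose weight is at least a constant times $\varphi(|F|)$. We must show that the points with no such fragment are negligible. Given $\kappa>0$, call a fragment \emph{thin} if it satisfies (\ref{modulus}) and $w(F)\leq\kappa\varphi(|F|)$. For an excursion with $\zeta\leq\delta$, let $E(e)$ be the set of points of $S^{\circ}$ all of whose fragments are thin. This set does not depend on the choice of an increasing set.

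\begin{lem}\label{thin}
If $\kappa$ is small enough, then $\Ha^{\varphi}(E(e))=0$ for $\NN$-a.e.\ $e$ with $\zeta\leq\delta$.
\end{lem}

\begin{proof}
Let $k$ be a large integer, and set
\[r=e^{-k},\qquad\theta=\beta+k^{-\alpha/2},\qquad q=\sqrt k,\qquad y_k=2\kappa(\log k)^{1-\alpha}.\]
By Proposition \ref{tails}$(ii)$, we can fix $\kappa$ such that, for all large $k$,
\begin{equation}\label{rare}
\pr[X>y_k]\geq k^{-(1-\alpha)/4}.
\end{equation}
Let $\Sigma_k$ be the sum of $\varphi(|F|)$ over those $F\in\mathcal P_r$ for which all fragments containing the parent of $F$, this parent included, are thin. When $r<\zeta$, the corresponding squares cover $E(e)$. It is therefore enough to show that $\NN[\Sigma_k,\Omega_{\veps}]$ is summable in $k$ for each $\veps\in(0,1)$, where
\[\Omega_{\veps}=\{\zeta\leq\delta,\ X(e)\geq\veps,\ \sup e\leq1/\veps\}.\]

We work under $\NN^{\bullet}$, with $F$ the marked child. Condition on $e'$, $e''$, the sign of $v$ and $h\leq2/\veps$. The process $(M,Z)$ then starts from $m=\zeta'+\zeta''>r$ and $z\leq X(e')+X(e'')$. Call an atom of $\Xi$ \emph{exceptional} if
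\[\sg_i=\oplus,\qquad M_{u_i-}\leq\zeta_i\leq2M_{u_i-}\qquad\text{and}\qquad X_i>y_k\zeta_i^{\alpha}.\]
Suppose that $\Omega_{\veps}$ holds and that $F$ contributes to $\Sigma_k$. All the fragments containing $P_v$ are thin and longer than $r$, which has the following consequences.
\begin{itemize}
\item Since $P_v$ is thin, $R_h\geq z/(\kappa\varphi(m))\geq k^{-2}$ for $k$ large.
\item By (\ref{modulus}), $M_u\leq c_0^{-1/\alpha}kZ_u^{1/\alpha}$ at all atoms before $h$, and so for all $u<h$ by right-continuity. We let $\tau$ be the first time at which this inequality fails, so that $\tau\geq h$.
\item There is no exceptional atom before $h$. Indeed, such an atom would give $Z_{u_i}\geq X_i>y_k(M_{u_i}/2)^{\alpha}\geq\kappa\varphi(M_{u_i})$, whereas the weight of a fragment is at least its value.
\end{itemize}
Let $V_u=Z_u^{\theta}R_u^q$ before the first exceptional atom, and $V_u=0$ from then on. We have just seen that $V_{h\wedge\tau}\geq\veps k^{-2q}$ on our event.

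We claim that $V_{u\wedge\tau}$ is a supermartingale when $k$ is large. By Lemma \ref{malthus} and the smoothness of $\lambda$ at $\beta$, the compensator of $Z^{\theta}R^q$ has density at most
\[C\big(k^{-\alpha/2}+k^{-1/2}\big)Z_u^{\theta-\gamma}R_u^q\leq Ck^{-\alpha/2}Z_u^{\theta-\gamma}R_u^q.\]
Killing at exceptional atoms subtracts from this at least $R_u^q$ times
\[p\,\NN\big[X^{\theta},\ M_u\leq\zeta\leq2M_u,\ X>y_k\zeta^{\alpha}\big]\geq cM_u^{\alpha\theta-1/2}\,\pr[X>y_k].\]
We have $1/2-\alpha\leq\alpha\theta-1/2<0$. So, before $\tau$, we have $M_u^{\alpha\theta-1/2}\geq ck^{1/2-\alpha}Z_u^{\theta-\gamma}$. By (\ref{rare}), the subtracted term is then at least $ck^{(1-3\alpha)/4}Z_u^{\theta-\gamma}R_u^q$. Since $(1-3\alpha)/4>-\alpha/2$, the total density is nonpositive for large $k$. A nonnegative local supermartingale is a supermartingale, so the claim holds.

The conditional probability of our event is therefore at most $\veps^{-1}k^{2q}z^{\theta}$. Given the durations, the expectation of $z^{\theta}$ is at most $C(\zeta'+\zeta'')^{\alpha\theta}$. We now integrate using Proposition \ref{bismut}$(ii)$. Put $\zeta'=rx$ and $\zeta''=ry$, and use $\varphi(rx)\leq Ck(rx)^{\alpha}(1+\log(1/x))$ for $x\leq1$. This gives
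\[\NN[\Sigma_k,\Omega_{\veps}]\leq C\veps^{-2}k^{2q+1}r^{\alpha+\alpha\theta-1}\int_0^1x^{\alpha-3/2}\Big(1+\log\frac1x\Big)\int_{1-x}^{\infty}y^{-3/2}(x+y)^{\alpha\theta}\,\dd y\,\dd x.\]
The double integral is bounded as $k\to\infty$, because $\alpha>1/2$ and $\alpha\theta\to1-\alpha<1/2$. Since $\alpha+\alpha\beta=1$, we are left with
\[\NN[\Sigma_k,\Omega_{\veps}]\leq C\veps^{-2}\exp\big((2\sqrt k+1)\log k-\alpha k^{1-\alpha/2}\big).\]
This is summable since $1-\alpha/2>1/2$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{upper}.}
Let $S'$ be the set of points of $S^{\circ}$ which have arbitrarily short fragments with $w(F)>\kappa\varphi(|F|)$. Take $z\in S^{\circ}\setminus S'$. By Proposition \ref{tails}$(iii)$, there is a child $F'$, with $|F'|\leq\delta$, which is a fragment of $z$ and such that all the fragments of $z$ inside $F'$ are thin. Weights computed in $e_{F'}$ are no larger than those computed in $e$, so $z$ belongs to the translate of $E(e_{F'})$. There are countably many children, so Lemmas \ref{regular} and \ref{thin} give $\Ha^{\varphi}(S\setminus S')=0$ a.s.

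Now let $A\subset S$ be any increasing set, and let $r>0$ be small. Consider the fragments $F$ such that $|F|\leq r$, $w(F)>\kappa\varphi(|F|)$, and the interior of $Q(F)$ meets $A$. Any two are nested or disjoint, so each connected component $J$ of their union is an increasing union of such fragments. The corresponding squares fill a square of side $|J|\leq r$, and these larger squares cover $A\cap S'$.

Choose one of our fragments in each of finitely many components. By (\ref{position}) they are pairwise in position $\oplus$, so $\sum\varphi(|F|)\leq X(e)/\kappa$ by Lemma \ref{flow}. Letting the chosen fragments increase to their components, we get $\sum_J\varphi(|J|)\leq X(e)/\kappa$. As $r$ is arbitrary, $\Ha^{\varphi}(A)=\Ha^{\varphi}(A\cap S')\leq\sqrt2\,X(e)/\kappa$.
\qed

\subsection{Lower bound}

\begin{prop}\label{lower}
Almost surely, $H(e)\geq cX(e)$.
\end{prop}

We will apply the mass distribution principle to a limit of longest increasing subsequences, after removing the points which lie in overcrowded intervals. To see that few points are removed, we need a rough covering estimate.

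\begin{lem}\label{cover}
Almost surely, for all large $k$, every positive subset of $(0,1)$ which contains no local minimum can be covered by $k^32^{k\alpha}$ intervals of length $2^{-k}$.
\end{lem}

\begin{proof}
Let $n=2^k$ and $L=L_n((0,1))$. The points of $\Pi_n$ cut $(0,1)$ into closed intervals, which we call gaps. They are also the leaves of a binary tree $T$, whose internal nodes are the minima of $e$ between consecutive points. Given $T$, these nodes have independent signs. By the Borel--Cantelli lemma, for $k$ large, all gaps have length at most $2k2^{-k}$, and $T$ has no descending path of $Ck$ consecutive $\ominus$ nodes. For the second point, note that a descending path of given length is determined by its lower end.

Let $A$ be a set as in the statement. To each $t\in A$ we associate a node $x(t)$ of $T$. Let $v$ be the internal node farthest from the root such that $t\in P_v$, and let $x(t)$ be the child of $v$ in $T$ which is on the same side of $v$ as $t$. If there is no such $v$, let $x(t)$ be the root. Then $t$ lies in one of the two gaps which border the block of leaves descending from $x(t)$.

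Let $\mathcal U$ be the set of the nodes $x(t)$ and all their ancestors. Since $A$ is positive, a node with both children in $\mathcal U$ has sign $\oplus$. Extend $\mathcal U$ by a path down to a leaf through each missing child of a $\oplus$ node of $\mathcal U$, and by one such path from each $\ominus$ node of $\mathcal U$ with no child in $\mathcal U$. The branch points of the resulting subtree are exactly the $\oplus$ nodes of $\mathcal U$. Its leaves thus form a positive set, and $\mathcal U$ has fewer than $L$ nodes of sign $\oplus$.

The other nodes of $\mathcal U$ form disjoint descending paths, each starting at the root or at a child of a $\oplus$ node of $\mathcal U$. There are at most $2L$ such paths, so $\#\mathcal U\leq CkL$. Hence $A$ is covered by $CkL$ gaps, and therefore by $Ck^2L$ intervals of length $2^{-k}$. We conclude with Theorem \ref{abbds}.
\end{proof}

\noindent\textit{Proof of Proposition \ref{lower}.}
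We use the bridge of Section \ref{sec:bridge}. Let $k_0$ be large, let $n=4^j$, and take $k$ with $k_0\leq k\leq j$. Call a dyadic arc $I$ of length $2^{-k}$ \emph{crowded} if
\[L_n^{\mathrm{br}}(I)\geq c_1(n2^{-k})^{\alpha}(14\log k)^{1-\alpha},\]
and set $l=\lfloor14\log_2k\rfloor$. Let $G_n$ be the event that the following hold for all these $k$:
\begin{itemize}
\item every dyadic arc of length $2^{-k}$ satisfies $L_n^{\mathrm{br}}(I)\leq c_1(n2^{-k})^{\alpha}k^{1-\alpha}$;
\item every dyadic arc of length $2^{l-k}$ contains fewer than $2k$ crowded arcs of length $2^{-k}$;
\item the conclusion of Lemma \ref{cover} holds at scale $2^{l-k}$.
\end{itemize}
For Brownian motion, disjoint intervals are crowded independently, each with probability at most $k^{-14}\leq2^{-l}$ by Lemma \ref{bm}$(i)$. So a given interval of length $2^{l-k}$ violates the second condition with probability at most $1/(2k)!$. Using Lemma \ref{bm}$(i)$ for the first condition, and then (\ref{density}) and a union bound, we find that $\inf_n\pr[G_n]\to1$ as $k_0\to\infty$. By Fatou's lemma, the probability that $G_n$ holds for infinitely many $n$ also tends to $1$.

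Let $A_n$ be a largest positive subset of $\Pi_n\cap(0,1)$. On $G_n$, by (\ref{cut}), the number of points of $A_n$ in crowded arcs of length $2^{-k}$ is at most
\[Ck^32^{(k-l)\alpha}\cdot k\cdot(n2^{-k})^{\alpha}k\leq Ck^{5-14\alpha}n^{\alpha}\leq Ck^{-2}n^{\alpha}.\]
Remove these points for all $k$ between $k_0$ and $j$. The remaining set $A_n'$ has at least $L_n((0,1))-Cn^{\alpha}/k_0$ points. For each such $k$, it has at most $Cn^{\alpha}\varphi(2^{-k})$ points in each dyadic arc of length $2^{-k}$.

Suppose that $G_n$ holds infinitely often. Along these values of $n$, take a weak subsequential limit $\nu$ of the measures
\[n^{-\alpha}\sum_{t\in A'_n}\delta_{(t,\psi(t))}.\]
These measures are carried by increasing subsets of the closed set $S$, so the support of $\nu$ is an increasing subset of $S$. The total mass of $\nu$ is at least $X(e)-C/k_0$. Every vertical strip of width $r\leq2^{-k_0}$ has mass at most $C\varphi(r)$, where $C$ does not depend on $k_0$. The mass distribution principle gives $H(e)\geq c(X(e)-C/k_0)$, and we let $k_0\to\infty$.
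\qed

\subsection{Identification of the supremum}

The last step uses only the two bounds above and two elementary properties of $H$. First, $\varphi$ is regularly varying with index $\alpha$, so a dilation by $x$ multiplies $\Ha^{\varphi}$ by $x^{\alpha}$. The ratio $g(e)=H(e)/X(e)$ therefore depends only on the normalised version of $e$. Second, if some disjoint fragments are pairwise in position $\oplus$, then a union of increasing subsets of their squares is increasing, and two of these squares share at most one point. In particular,
\begin{equation}\label{super}
H(e)\geq\sum_{F\in\mathcal O}H(e_F).
\end{equation}

\medskip

\noindent\textit{Proof of Theorem \ref{main}.}
By Propositions \ref{upper} and \ref{lower}, we have $c\leq g\leq C$ a.s., and it remains to show that $g$ is a.s.\ constant. Let $G$ be a random variable with the law of $g$ under $X^{\gamma}\pr/\E[X^{\gamma}]$. Integrating over the duration, as for (\ref{levy}), shows that the distribution of $(X,g)$ under $\NN$ is the product of the distribution of $X$ under $\NN$ and the law of $G$.

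Under $\NN^{\bullet}$, the value $X(e)$ and the event that the marked child belongs to $\mathcal O$ depend on $e'$ only through $X(e')$, by Proposition \ref{tagged}. Let $\Omega=\{1<X(e)\leq2\}$, which has finite $\NN$-measure. For a bounded measurable function $f$, Proposition \ref{bismut}$(ii)$ and Lemma \ref{conservation} give
\begin{align*}
\NN\Big[\sum_{F\in\mathcal O}X(F)f(g(e_F)),\ \Omega\Big]&=\E[f(G)]\;\NN\Big[\sum_{F\in\mathcal O}X(F),\ \Omega\Big]\\
&=\E[f(G)]\;\NN[X(e),\Omega]=\NN\big[X(e)f(g(e)),\Omega\big].
\end{align*}
Taking $f(x)=x$ on $[c,C]$ shows that (\ref{super}) is an equality almost everywhere on $\Omega$. So $g(e)$ is the mean of the $g(e_F)$ with respect to the probability weights $X(F)/X(e)$, $F\in\mathcal O$. Taking $f(x)=x^2$ then shows that the corresponding variance vanishes. Hence $g(e_F)=g(e)$ for all $F\in\mathcal O$, almost everywhere on $\Omega$.

Finally, consider under $\NN^{\bullet}$ the event on which $v$ has sign $\oplus$, both $X(e')$ and $X(e'')$ lie in $(1/2,3/4)$, $h\leq1$, there is no record before $h$, and $Z_h\leq2$. It has positive and finite measure. On this event $\Omega$ holds and both children of $v$ belong to $\mathcal O$, so $g(e')=g(e'')$. But the event depends on $e'$ and $e''$ only through their values, so conditionally on it $g(e')$ and $g(e'')$ are independent copies of $G$. It follows that $G$ is a constant $c_p\in[c,C]$. Since $X>0$ a.s., we conclude that $H=c_pX$ a.s.
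\qed

\end{document}
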